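# Hypersurfaces of large degree with a decomposition of the diagonal

Claude

*Autonomous unpublished manuscript*

## Introduction

A smooth complex projective variety $X$ has an *integral decomposition of the diagonal* if and only if $\mathrm{CH}_0(X_L)=\mathbf Z$ for every field $L\supset\mathbf C$. This holds when $X$ is stably rational, and its failure is the usual way of proving that $X$ is not. It is therefore natural to ask for which degrees $d$ and dimensions $n$ some smooth hypersurface $X\subset\mathbf P^{n+1}$ has this property. A *necessary* condition is that $X$ be Fano, that is, $d\le n+1$.

Any such hypersurface of degree at least four has to be special. Totaro [T], building on Kollár [K], excluded the very general one for $n\ge3$ and $d\ge 2\lceil (n+2)/3\rceil$. This is now known in all positive dimensions, by Hotchkiss [H] for $d\ge5$ and by Böhning, von Bothmer, Pirutka and Zhang [BBPZ] for $d=4$. For cubics, examples with a decomposition were found by Voisin [V2], Colliot-Thélène [CT], and Tschinkel and Zhang [TZ].

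In large degree, the closest earlier result is due to Fiammengo and Lüders [FL, Theorem 1.7]: the Fermat hypersurface of prime degree $p$ has a decomposition of the diagonal when $n\ge 2p-4$. They point out in [FL, §8] that examples of small Fano index seem hard to find, and that their degree is limited to about half the dimension. In this note we raise the ratio from one half to two thirds.

**Theorem 1:** *For every odd prime $p$ and every $n\ge 3(p-1)/2$, there is a smooth complex hypersurface of degree $p$ and dimension $n$, defined over $\mathbf Q$, which has an integral decomposition of the diagonal.*

For $n=3(p-1)/2$ the degree $p$ is exactly one less than Totaro's bound. The theorem improves on [FL] for every $p\ge7$. The first new case is the ninefold
$$x_1^6z_1+x_2^6z_2+x_3^6z_3+z_1^7+\cdots+z_4^7+y_1^7+\cdots+y_4^7=0\qquad\text{in }\mathbf P^{10}.$$

The method also applies to cycles of positive dimension. One expects that $\mathrm{CH}_i(X)_{\mathbf Q}=\mathbf Q$ for all $i<m$ when $n+1\ge md$, and for $d\ge3$ Hodge theory shows that this inequality is necessary (see [P], [ELV]). For arbitrary hypersurfaces the bounds of [P], [ELV] and [O] are not linear in $m$. Certain special families were treated, with rational coefficients, by Voisin [V1]. We obtain an integral statement, valid over every extension field, within a factor of about $3/2$ of the necessary bound.

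**Theorem 2:** *Let $p$ be an odd prime, $m\ge1$ and $n+2\ge m(3p+1)/2$. There is a smooth complex hypersurface $X$ of degree $p$ and dimension $n$, defined over $\mathbf Q$, such that*
$$\deg:\mathrm{CH}_i(X_L)\longrightarrow\mathbf Z$$
*is an isomorphism for all $0\le i<m$ and all fields $L\supset\mathbf C$.*

As in [CT] and [FL], we annihilate the cycles of degree zero by two coprime integers. We use three classical tools:

- Roitman's lines of maximal contact [R], whose integral form is found in [CL];
- the method of Inose and Mizukami [IM] and Barlow [B] of splitting cycles under a finite group, which [FL] applies over extension fields;
- zero-sum decompositions of characters, familiar from the inductive structure of Fermat varieties [SK], [Sh].

The difficulty lies at the prime $p$, because Roitman's argument in degree $p$ introduces the factor $p!$. The new ingredient is Proposition 2.4. We pass to the quotient by the kernel of a character, where some coordinates can be given a *fractional* degree. In our case this lowers the degree of the equation from $p$ to $p-1$ at the cost of a single variable.

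The equations are given in section 3.1, and both theorems are proved in section 3.4.

## 1. General properties of acyclic schemes

### 1.1 Notations

All fields contain $\mathbf C$, and all schemes are separated and of finite type over a field. Chow groups are those of [F]. The letter $\Lambda$ denotes a subring of $\mathbf Q$, and $\mathrm{CH}_i(Y)_\Lambda=\mathrm{CH}_i(Y)\otimes\Lambda$.

We call a $K$-scheme $Y$ *$m$-acyclic* over $\Lambda$ if $\mathrm{CH}_i(Y_L)_\Lambda=0$ for all $i<m$ and all fields $L\supset K$. For example, $\mathbf A^m$ is $m$-acyclic.

A polynomial $f\in K[x_1,\dots,x_N]$ *has level $m$* over $\Lambda$ if $\{f=c\}\subset\mathbf A^N_L$ is $m$-acyclic for all $L\supset K$ and all $c\in L$. Every polynomial has level $0$.

A closed point is the push-forward of a rational point over its residue field. So $Y$ is $1$-acyclic as soon as $[P]=0$ in $\mathrm{CH}_0(Y_L)_\Lambda$ for all $L$ and all $P\in Y(L)$.

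### 1.2 Fiber spaces and products

**Lemma 1.1.** *Let $\pi:Y\to B$ be a morphism of $K$-schemes. If for every point $b\in B$, closed or not, the $\kappa(b)$-scheme $Y_b$ is $m$-acyclic, then $Y$ is $m$-acyclic.*

**Proof:** The hypothesis is stable under extension of $K$, so it suffices to treat cycles on $Y$ itself. Let $Z\subset Y$ be a subvariety of dimension $i<m$. Let $b$ be the generic point of $\overline{\pi(Z)}$, and $j$ the dimension of this closure.

The cycle $Z_b$ has dimension $i-j<m$. Hence it is a $\Lambda$-linear combination of divisors of rational functions on subvarieties of $Y_b$. Taking closures, we see that $Z$ is equivalent to a $\Lambda$-cycle whose components have images of dimension less than $j$. We conclude by induction on $j$. ∎

**Lemma 1.2.** *If $U$ is $1$-acyclic and $V$ is $m$-acyclic, then $U\times V$ is $(m+1)$-acyclic.*

**Proof:** Again we may work over $K$. Let $Z\subset U\times V$ be a subvariety of dimension $i\le m$. If its image in $U$ has dimension $j>0$, then $i-j<m$, and the preceding argument lowers $j$. So we may assume that $Z$ lies over a closed point $u$ with residue field $K'$, that is, $Z\subset V_{K'}$.

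Let $u'\in U(K')$ be the canonical point over $u$. Then $[Z]$ is the push-forward of the exterior product $[u']\times[Z]$ on $U_{K'}\times_{K'}V_{K'}$. This product vanishes because $[u']=0$. ∎

**Corollary 1.3.** *Let $f_1,\dots,f_m,g$ be polynomials in pairwise disjoint sets of variables. If each $f_k$ has level $1$, then $f_1+\cdots+f_m+g$ has level $m$.*

**Proof:** By induction, $f'=f_2+\cdots+f_m+g$ has level $m-1$. Map $\{f_1+f'=c\}$ to $\mathbf A^1$ by $f_1$. The fiber over a point $\tau$ is $\{f_1=\tau\}\times\{f'=c-\tau\}$. Now apply Lemmas 1.2 and 1.1. ∎

### 1.3 Quotients

The following is [F, Example 1.7.6], with control of the denominators.

**Lemma 1.4.** *Let a finite group $H$, whose order is invertible in $\Lambda$, act on $\mathbf A^N_K$, with quotient $\pi:\mathbf A^N_K\to W$. Let $\bar Y\subset W$ be closed and put $Y=\pi^{-1}(\bar Y)$. Then:*

1. *$\pi_*:\mathrm{CH}_i(Y)_\Lambda\to\mathrm{CH}_i(\bar Y)_\Lambda$ is surjective.*
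2. *An $H$-invariant cycle on $Y$ whose image vanishes in $\mathrm{CH}_i(\bar Y)_\Lambda$ vanishes in $\mathrm{CH}_i(Y)_\Lambda$.*

**Proof:** For a subvariety $Z\subset\bar Y$, the group $H$ permutes the components of $\pi^{-1}(Z)$ transitively. Their sum $\tilde Z$ satisfies $\pi_*\tilde Z=c_ZZ$, where $c_Z$ is the index in $H$ of an inertia group. Thus $\pi_*$ is a bijection from the invariant $\Lambda$-cycles on $Y$ to the $\Lambda$-cycles on $\bar Y$. This gives 1.

If $f$ is a nonzero rational function on $Z$, then the divisor of $f\circ\pi$ on $\tilde Z$ is invariant and pushes forward to $c_Z\operatorname{div}(f)$. So the inverse bijection respects rational equivalence, which gives 2. ∎

## 2. Lines of maximal contact and zero-sum sequences

### 2.1 Roitman's argument

We need a version of Roitman's argument which allows singularities. In this subsection $W$ is an affine $K$-variety with $\mathrm{CH}_1(W)_\Lambda=0$, $F$ is a regular function on $W$, and $Y=\{F=0\}$.

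**Lemma 2.1.** *Let $K'/K$ be finite, and let $\lambda:\mathbf A^1_{K'}\to W$ be a non-constant $K$-morphism with $F\circ\lambda=ct^D$, where $c\in K'$ and $D\ge1$. Then $D\,\lambda_*[0]=0$ in $\mathrm{CH}_0(Y)_\Lambda$.*

**Proof:** The morphism $\lambda$ is finite, since it is non-constant and $W$ is affine. If $c=0$, then $\lambda$ factors through $Y$, and $[0]=\operatorname{div}(t)$.

If $c\ne0$, then $Y$ is a Cartier divisor. By the projection formula, the Gysin map $\mathrm{CH}_1(W)\to\mathrm{CH}_0(Y)$ sends $\lambda_*[\mathbf A^1_{K'}]$ to $D\,\lambda_*[0]$; see [F, §§2.3, 2.6]. The source of this map vanishes after tensoring with $\Lambda$. ∎

**Lemma 2.2.** *Let $1\le D\le M$. Let $\varphi:\mathbf A^M_K\to W$ be a morphism which, over $\bar K$, is non-constant on every line through the origin. Suppose that $F\circ\varphi$ has degree at most $D$ and vanishes at the origin. Then $D!\,[\varphi(0)]=0$ in $\mathrm{CH}_0(Y)_\Lambda$.*

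**Proof:** Write $F\circ\varphi=F_1+\cdots+F_D$, with $F_j$ homogeneous of degree $j$. Intersect a linear subspace $\mathbf P^{D-1}\subset\mathbf P^{M-1}$ successively with the pseudo-divisors defined by $F_1,\dots,F_{D-1}$, as in [F, §2.3]. Whether or not the intersections are proper, this gives a zero-cycle $\sum a_QQ$ of degree $(D-1)!$ supported on $\{F_1=\cdots=F_{D-1}=0\}$.

For each $Q$ choose homogeneous coordinates $v\in\kappa(Q)^M$, and put $\lambda(t)=\varphi(tv)$. Then $F\circ\lambda=F_D(v)t^D$. Lemma 2.1 gives $D\deg(Q)\,[\varphi(0)]=0$. Multiply by $a_Q$ and sum over $Q$. ∎

### 2.2 Zero-sum sequences

**Lemma 2.3.** *Let $\alpha\in(\mathbf Z/e)^r$, let $\delta\ge0$ be an integer, and put $k=\lfloor r\delta/e\rfloor$. There are nonzero vectors $\nu_1,\dots,\nu_k\in\mathbf Z_{\ge0}^r$ such that*
$$\langle\alpha,\nu_a\rangle=0\ \text{ in }\mathbf Z/e\quad(1\le a\le k),\qquad \sum_{a=1}^k\nu_{a,i}\le\delta\quad(1\le i\le r).$$

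**Proof:** Form the sequence of length $r\delta$ which contains $\delta$ copies of $\alpha_i$ for each index $i$. Any $e$ of its terms contain a non-empty subsequence with sum zero, because two of their $e+1$ partial sums agree. We can therefore remove such a subsequence, of length at most $e$, at least $k$ times. Let $\nu_{a,i}$ be the number of terms with index $i$ removed at step $a$. ∎

### 2.3 The monomial substitution

**Proposition 2.4.** *Let $e,D\ge1$ and $\delta\ge0$ be integers, let $r+s\ge2$, and let*
$$F=G(z_1,\dots,z_s)+\sum_{i=1}^rA_i(z_1,\dots,z_s)\,x_i^e$$
*be a polynomial over $K$ with $\deg G\le D$ and $\deg A_i\le D-\delta$. If*
$$s+\left\lfloor\frac{r\delta}{e}\right\rfloor\ge D,\tag{1}$$
*then $F$ has level $1$ over $\Lambda=\mathbf Z[1/(e\cdot D!)]$.*

The degree of $F$ itself may be larger than $D$.

**Proof:** The hypotheses are preserved when we extend $K$ or subtract a constant from $F$. So let $Y=\{F=0\}\subset\mathbf A^{r+s}$ and $P=(x^0,z^0)\in Y(K)$. We must show that $[P]=0$ in $\mathrm{CH}_0(Y)_\Lambda$.

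If $x_i^0=0$ for some $i$, then $F$ restricts to $A_i(z^0)t^e$ on the line through $P$ in the $x_i$-direction. Since $\mathrm{CH}_1(\mathbf A^{r+s})=0$, Lemma 2.1 gives $e[P]=0$. We may therefore assume that all the $x_i^0$ are nonzero.

*Step 1: reduction to a quotient.* The group $\Gamma=\mu_e^r$ acts on $Y$ by scaling the $x_i$. The ring $\Lambda'=\Lambda[\zeta_e]$ is free over $\Lambda$, so it is enough to work with coefficients in $\Lambda'$. In $\Lambda'[\Gamma]$ we have
$$1=\sum_\chi\varepsilon_\chi,\qquad \varepsilon_\chi=e^{-r}\sum_{\gamma\in\Gamma}\chi(\gamma)^{-1}\gamma,$$
where $\chi$ runs over the characters of $\Gamma$. Fix $\chi(\gamma)=\prod\gamma_i^{\alpha_i}$ and put $H=\ker\chi$. Then $\varepsilon_\chi$ is a multiple of $\sum_{h\in H}h$. So it suffices to prove that $\sum_{h\in H}[hP]=0$ in $\mathrm{CH}_0(Y)_\Lambda$.

Let $\pi:\mathbf A^{r+s}\to W$ be the quotient by $H$. The function $F$ descends to $W$; let $\bar Y$ be its zero locus. By Lemma 1.4 we have $\mathrm{CH}_1(W)_\Lambda=0$, and it suffices to prove that $[\pi(P)]=0$ in $\mathrm{CH}_0(\bar Y)_\Lambda$.

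*Step 2: a map to the quotient.* The characters of $\Gamma$ which are trivial on $H$ are the powers of $\chi$. Hence the coordinate ring of $W$ is the monoid algebra over $K[z_1,\dots,z_s]$ spanned by those monomials $x^b$, $b\in\mathbf Z^r_{\ge0}$, for which $b$ is congruent modulo $e$ to a multiple of $\alpha$.

Take $\nu_1,\dots,\nu_k$ as in Lemma 2.3. For every such $b$, the number $\langle b,\nu_a\rangle/e$ is a non-negative integer, and it depends additively on $b$. We can therefore define a morphism $\varphi:\mathbf A^{k+s}\to W$, in coordinates $\xi_1,\dots,\xi_k,\eta_1,\dots,\eta_s$, by
$$\varphi^*(x^b)=(x^0)^b\prod_{a=1}^k(1+\xi_a)^{\langle b,\nu_a\rangle/e},\qquad\varphi^*(z_j)=z_j^0+\eta_j.\tag{2}$$

*Step 3: lines.* We have $\varphi(0)=\pi(P)$ and
$$\varphi^*F=G(z^0+\eta)+\sum_{i=1}^rA_i(z^0+\eta)\,(x_i^0)^e\prod_{a=1}^k(1+\xi_a)^{\nu_{a,i}}.$$
This polynomial has degree at most $D$, because $\sum_a\nu_{a,i}\le\delta$.

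Consider a line $t\mapsto(t\xi,t\eta)$ over $\bar K$. If $\eta\ne0$, then some $\varphi^*(z_j)$ is non-constant on it. If $\xi_a\ne0$, choose $i$ with $\nu_{a,i}>0$. Then $\varphi^*(x_i^e)$ is nonzero at $t=0$ and zero at $t=-1/\xi_a$. So $\varphi$ is non-constant on every line through the origin.

Finally, $k+s\ge D$ by (1). Lemma 2.2 gives $D!\,[\pi(P)]=0$, as required. ∎

### 2.4 Two special cases

**Corollary 2.5.** *Let $e\ge2$, and let $f_1,\dots,f_e$ be forms of degree $e$ in pairwise disjoint non-empty sets of variables. Then $f_1+\cdots+f_e$ has level $1$ over $\mathbf Z[1/e]$.*

**Proof:** Let $P=(P_1,\dots,P_e)$ be a rational point of $\{\sum f_i=c\}$. Choose nonzero vectors $v_i$ such that $P_i$ is a multiple of $v_i$. The span of the $v_i$ meets our hypersurface in $\{\sum f_i(v_i)x_i^e=c\}$, which contains $P$. The class of $P$ vanishes there by Proposition 2.4, with $r=e$, $s=0$ and $D=\delta=1$. ∎

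From now on $p$ is an odd prime, and
$$r=\frac{p-1}2,\qquad s=\frac{p+1}2.$$

**Corollary 2.6.** *For any $u_1,\dots,u_s\in K$, the polynomial*
$$F_u(x,z)=\sum_{i=1}^rx_i^{p-1}z_i+\sum_{j=1}^s\bigl(z_j^p+(u_j-z_j)^p\bigr)$$
*has level $1$ over $\mathbf Z[1/(p-1)!]$.*

**Proof:** Since $p$ is odd, the second sum has degree at most $p-1$. Apply Proposition 2.4 with $e=D=p-1$, $\delta=p-2$ and $A_i=z_i$. Condition (1) holds because
$$s+\left\lfloor\frac{r(p-2)}{p-1}\right\rfloor=\frac{p+1}2+\frac{p-3}2=p-1.\qquad∎$$

**Remark:** Take $p=7$ and $\chi(\gamma)=\gamma_1\gamma_2\gamma_3$. We may choose $\nu_1=(5,0,1)$ and $\nu_2=(0,5,1)$. Up to constant factors, the substitution (2) is then
$$x_1^6\mapsto(1+\xi_1)^5,\qquad x_2^6\mapsto(1+\xi_2)^5,\qquad x_3^6,\ x_1x_2x_3\mapsto(1+\xi_1)(1+\xi_2).$$
It turns $F_u$, a septic in seven variables, into a sextic in six variables. Note that $x_1$ itself would have to go to a multiple of $(1+\xi_1)^{5/6}$. This is why the map exists only on the quotient.

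## 3. A construction of hypersurfaces with trivial Chow groups

### 3.1 The construction

Consider the form
$$\Phi(x,y,z)=\sum_{i=1}^rx_i^{p-1}z_i+\sum_{j=1}^s(z_j^p+y_j^p)$$
in $r+2s=(3p+1)/2$ variables. It is the sum of $p+1$ forms in disjoint sets of variables, namely the $r$ binary forms $x_i^{p-1}z_i+z_i^p$, the form $z_s^p$, and the $s$ forms $y_j^p$.

Let $n+2\ge m(3p+1)/2$. Among the coordinates of $\mathbf P^{n+1}$ choose $m$ disjoint copies $(x^{(k)},y^{(k)},z^{(k)})$ of the variables of $\Phi$. Call the remaining coordinates $w$; there may be none. Let $g(w)$ be any complex form of degree $p$ whose partial derivatives vanish simultaneously only at $w=0$, for instance the Fermat form. Put
$$X=\Bigl\{\sum_{k=1}^m\Phi\bigl(x^{(k)},y^{(k)},z^{(k)}\bigr)+g(w)=0\Bigr\}\subset\mathbf P^{n+1}.\tag{3}$$

The binary form $x^{p-1}z+z^p$ has $p$ distinct linear factors. Thus each summand of the equation has the origin as its only critical point, and $X$ is smooth.

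Write $u_j^{(k)}=y_j^{(k)}+z_j^{(k)}$. Then $X$ contains the linear space
$$\Pi=\{x=0,\ u=0,\ w=0\}\cong\mathbf P^{ms-1},$$
and $ms-1\ge m$ because $s\ge2$.

Fix a field $L\supset\mathbf C$ and an integer $0\le i<m$. Since $X$ contains $\Pi$, the map $\deg:\mathrm{CH}_i(X_L)\to\mathbf Z$ is surjective. Let $N_i$ be its kernel.

### 3.2 Inverting $p$

**Lemma 3.1.** $N_i\otimes\mathbf Z[1/p]=0$.

**Proof:** Let $y=y_1^{(1)}$, and write the equation of $X$ as $y^p+f=0$. The form $f$ is a sum of at least $m(p+1)-1\ge mp$ forms of degree $p$ in disjoint sets of variables. By Corollaries 2.5 and 1.3, it has level $m$ over $\mathbf Z[1/p]$. Hence the open set $X\setminus\{y=0\}\cong\{f=-1\}$ is $m$-acyclic. By the localization sequence, $\mathrm{CH}_i(X_L)\otimes\mathbf Z[1/p]$ is generated by subvarieties $Z\subset X_L\cap\{y=0\}$.

Let $C$ be the cone over such a $Z$ whose vertex is the point where all coordinates but $y$ vanish. It has dimension $i+1$ and degree $\deg Z$, and the equation of $X$ restricts to $y^p$ on it. Writing $h$ for the hyperplane class, we get
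$$p\,[Z]=X\cdot C=\deg(Z)\,h^{n-i}\qquad\text{in }\mathrm{CH}_i(X_L).$$
So every combination of these classes which has degree zero vanishes once $p$ is inverted. ∎

### 3.3 Inverting $(p-1)!$

**Lemma 3.2.** $N_i\otimes\mathbf Z[1/(p-1)!]=0$.

**Proof:** Put $\Lambda=\mathbf Z[1/(p-1)!]$ and use $(x,z,u,w)$ as coordinates. Let $X'=X\cap\{u=0,\ w=0\}$, so that $\Pi\subset X'\subset X$.

Project $X\setminus X'$ to the projective space with coordinates $(u:w)$. For a point of this space, choose homogeneous coordinates $(u,w)$ in its residue field. The fiber over it is the affine hypersurface
$$\sum_{k=1}^mF_{u^{(k)}}\bigl(x^{(k)},z^{(k)}\bigr)=-g(w).$$
This is $m$-acyclic over $\Lambda$ by Corollaries 2.6 and 1.3. By Lemma 1.1, so is $X\setminus X'$.

In the projective space with coordinates $(x:z)$, the scheme $X'$ is given by
$$\sum_{k=1}^m\sum_{j=1}^r\bigl(x_j^{(k)}\bigr)^{p-1}z_j^{(k)}=0.$$
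Project $X'\setminus\Pi$ to the projective space with coordinates $x$. Each fiber is a hyperplane in the affine space of the $ms$ variables $z$, hence an affine space of dimension $ms-1\ge m$. So $X'\setminus\Pi$ is $m$-acyclic as well.

Applying the localization sequence twice, we find that $\mathrm{CH}_i(\Pi_L)_\Lambda\to\mathrm{CH}_i(X_L)_\Lambda$ is surjective. Its composite with the degree map is an isomorphism, and the lemma follows. ∎

### 3.4 The diagonal

By Lemmas 3.1 and 3.2, every element of $N_i$ is killed by a power of $p$ and by a power of $(p-1)!$. These integers are coprime, so $N_i=0$. Taking the Fermat form for $g$ proves **Theorem 2**.

The usual spreading argument (cf. [P]) now applies with integral coefficients. Let $\mathbf P^j\subset\Pi$ denote a linear subspace of dimension $j$.

**Corollary 3.3.** *For every hypersurface (3) there are cycles $\gamma_j$ of codimension $j$ on $X$, with $\gamma_0=[X]$, and a closed subset $T\subset X$ of codimension at least $m$, such that*
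$$[\Delta_X]=\sum_{j=0}^{m-1}[\mathbf P^j]\times\gamma_j+R\qquad\text{in }\mathrm{CH}_n(X\times X),$$
*where $R$ is supported on $X\times T$.*

**Proof:** Start with $R_0=\Delta_X$ and $T_0=X$. Suppose that $j<m$ and that $R_j$ is an $n$-cycle on $X\times T_j$, where $\dim T_j\le n-j$.

Let $V$ be a component of $T_j$ of dimension $n-j$. Over the generic point of $V$, the cycle $R_j$ restricts to a $j$-cycle on $X_{\mathbf C(V)}$. As we have just shown, this is rationally equivalent to $a_V[\mathbf P^j]$, where $a_V$ is its degree.

Put $\gamma_j=\sum_Va_V[V]$. Then $R_j-[\mathbf P^j]\times\gamma_j$ is rationally equivalent to a cycle $R_{j+1}$ on $X\times T_{j+1}$, with $\dim T_{j+1}\le n-j-1$. For $j=0$ we have $a_X=1$. Take $R=R_m$ and $T=T_m$. ∎

For $m=1$ this is an integral decomposition of the diagonal, and the condition on the dimension reads $n\ge3(p-1)/2$. This proves **Theorem 1**.

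### 3.5 The remaining range

The table compares the smallest dimensions in each degree.

| $p$ | Fano bound $p-1$ | Theorem 1 | [FL] |
|---|---|---|---|
| 5 | 4 | 6 | 6 |
| 7 | 6 | 9 | 10 |
| 11 | 10 | 15 | 18 |
| 13 | 12 | 18 | 22 |
| 101 | 100 | 150 | 198 |

Our results do not cover the whole Fano range. For $p\ge5$ we do not know whether a smooth hypersurface with a decomposition of the diagonal exists when $p-1\le n<3(p-1)/2$. Nor do we know, for $p\ge5$, whether the hypersurfaces (3) are stably rational.
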